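\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{An elementary proof of the realisation theorem\\ for Thurston norms of graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A theorem of Cigna realises any norm $\sum_i|\langle\beta_i,\cdot\rangle|$, with the $\beta_i$ rational, as the nonvanishing Thurston norm of a closed graph manifold. The base genera can be prescribed, and the manifold can be made fibered or not. We give a short proof from first principles. We glue products $\Sigma_i\times S^1$ whose bases all have the same Euler characteristic, so that the Thurston norm is a constant multiple of the $\ell^1$-norm of the values of a class on the circle fibers. The resulting manifolds are connected. When the $\beta_i$ generate the integer lattice, they also realise a multiple of the norm in an integral basis, which Cigna left open.
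\end{abstract}

\section{Introduction}

The Thurston norm \cite{norm} of a closed oriented $3$-manifold $M$ is a seminorm $x$ on $H_2(M;\R)$ which measures the simplest embedded surfaces in each homology class. Dividing out by its null-space gives a norm, called the \emph{nonvanishing Thurston norm}. A basic problem is to decide which norms arise in this way.

\bigskip

For graph manifolds, $x$ is a sum of absolute values of linear functionals, one for each Seifert piece. This goes back to Eisenbud and Neumann \cite[Theorem 11.1]{EN} in the case of graph links, whose fibered faces were later studied by Long \cite{long}. Cigna \cite{cigna} treated closed graph manifolds, and his formula has since been applied to taut foliations by Xie \cite{xie}. The main theorem of \cite{cigna} is the converse statement, and our purpose is to simplify its proof.

We say that $M$ \emph{realises} a norm $\|\cdot\|$ on $\R^d$, $d\ge1$, if $H_2(M;\R)$ has a basis $\alpha_1,\dots,\alpha_q$ of rational classes such that
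\[
x(v_1\alpha_1+\dots+v_q\alpha_q)=\|(v_1,\dots,v_d)\|\qquad\text{for all }v\in\R^q.
\]
In other words, the nonvanishing Thurston norm equals $\|\cdot\|$ in the induced basis. A graph manifold is \emph{good} if the bases of its JSJ pieces are orientable.

\bigskip

\noindent\textbf{Theorem \ref{thm: main}} (cf.\ \cite[Theorem 4.1]{cigna})\textbf{.} \textit{Suppose that $\beta_1,\dots,\beta_n\in\Q^d$ define a norm $\|v\|=\sum_{i=1}^n|\langle\beta_i,v\rangle|$ on $\R^d$, and fix integers $g_1,\dots,g_n\ge0$. Then $\|\cdot\|$ is realised by closed, connected, oriented, good graph manifolds of both of the following kinds.}
\begin{itemize}
\item[(a)] \textit{Every top-dimensional Thurston cone is fibered. There are $n$ JSJ pieces, with base genera $g_1,\dots,g_n$.}
\item[(b)] \textit{No Thurston cone is fibered. The JSJ pieces have base genera $g_1,\dots,g_n$, except that there is one more piece, of any prescribed genus, if the $\beta_i$ are nonzero and pairwise non-proportional.}
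\end{itemize}

The non-fibered manifolds of \cite{cigna} also have an additional piece, which is introduced there during the proof. In the case singled out in (b) it cannot be avoided (see Remark \ref{rem: extra}).

\bigskip

We know of no earlier proof besides that of \cite{cigna}, and we keep two ideas from it. The $\beta_i$ are encoded in the kernel of a symmetric matrix $A$, and a zero vector among them is used to prevent fibering. In \cite{cigna}, a nonzero off-diagonal entry of $A$ is produced by a single gluing, as the reciprocal of an intersection number. The diagonal is then corrected by Dehn surgeries, which create singular fibers. To analyse the outcome one needs the general theory: orbifolds and Euler numbers, the classification of essential surfaces in Seifert manifolds, Thurston's results on fibrations and taut foliations, and a corrected form of a lemma of Neumann \cite[Lemma 4.2]{neumann}, whose proof passes through plumbed $4$-manifolds.

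Here an off-diagonal entry is instead a \emph{signed count} of gluings, each of which just exchanges base and fiber. The total number of gluings between two pieces does not depend on the entry, and self-gluings take care of the diagonal and of the genera. This has three consequences.
\begin{itemize}
\item The two fibers on each gluing torus form a basis of its homology, so a one-line sum replaces Neumann's lemma.
\item All pieces are products, so every integral class is represented by a map to $S^1$ of the form $h_i(y)+a_it$ on the $i$-th piece. This one map supplies both the minimising surfaces and the fibrations.
\item All bases have the same Euler characteristic, so the norm carries no weights. This removes the final rescaling in \cite{cigna}, which is not valid in general as written (see Remark \ref{rem: weights}).
\end{itemize}
None of the general theory listed above is needed. Beyond basic algebraic and differential topology, we quote only that $x$ is a seminorm and the textbook criterion for recognising a JSJ decomposition.

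The argument works over $\Z$. It therefore also gives the following statement, which is proposed and left open in the discussion after \cite[Corollary 5.8]{cigna}.

\bigskip

\noindent\textbf{Corollary \ref{cor: integral}.} \textit{If $\beta_1,\dots,\beta_n$ generate the group $\Z^d$, then for some integer $N>0$ the norm $N\sum_i|\langle\beta_i,\cdot\rangle|$ is realised by a closed, connected, oriented, good graph manifold $M$ with respect to a basis of $H_2(M;\Z)$.}

\bigskip

\noindent\textbf{Structure of the paper.} Section \ref{sec: preliminaries} fixes the terminology and proves an inequality for surfaces in a product. Section \ref{sec: norm} builds a graph manifold from a symmetric matrix and finds its Thurston norm and its fibered classes. Section \ref{sec: realisation} deduces the two statements above.

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Thurston norm and fibered cones}

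Let $M$ be a closed, connected, oriented $3$-manifold and let $S^1=\R/\Z$. We identify $H_2(M)$ with $H^1(M)$ by Poincar\'e duality. An integral class $\alpha$ is then a homotopy class of maps $M\to S^1$, and any regular level set of a smooth such map represents $\alpha$.

For a compact oriented surface $S$, let $\chi_-(S)$ be the sum of $\max(0,-\chi)$ over its components. Then $x(\alpha)$ is the minimum of $\chi_-(S)$ over the embedded surfaces representing $\alpha$. This function extends to a seminorm on $H^1(M;\R)$ \cite{norm}.

An integral class is \emph{fibered} if it is represented by a bundle map $M\to S^1$. A \emph{top-dimensional Thurston cone} is the open cone over a top-dimensional face of the unit ball of $x$; in particular $x$ is linear on it. The cone is \emph{fibered} if its integral classes are.

\subsection{Surfaces in a product}

The next lemma is a special case both of Kneser's degree inequality \cite{kneser} and of Thurston's theorem that fibers minimise $\chi_-$ \cite{norm}. We include the standard degree-one argument, so as to rely on neither.

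\begin{lemma}\label{lemma: product}
Let $\Sigma$ be a compact, connected, oriented surface with $\partial\Sigma\neq\emptyset$ and $\chi(\Sigma)<0$. If a properly embedded oriented surface $R\subset\Sigma\times S^1$ has algebraic intersection number $b$ with the circle fiber, then $\chi_-(R)\ge|b\,\chi(\Sigma)|$.
\end{lemma}

\begin{proof}
We may assume that $R$ is connected and $b\ne0$. The projection $p:(R,\partial R)\to(\Sigma,\partial\Sigma)$ has degree $\pm b$, so $\partial R\ne\emptyset$. As $R$ does not separate, intersection with $R$ is an epimorphism $\pi_1(\Sigma\times S^1)\to\Z$. It vanishes on the loops in $R$, and modulo $b$ it vanishes on the fiber. Hence it induces an epimorphism $\pi_1(\Sigma)\to\Z/b\Z$ which kills $p_*\pi_1(R)$.

Thus $p$ lifts to a connected $|b|$-sheeted cover $\widetilde\Sigma$. The lift has degree $\pm1$, so it is onto on $H_1$, and
\[
-\chi(R)=b_1(R)-1\ge b_1(\widetilde\Sigma)-1=|b\,\chi(\Sigma)|.\qedhere
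\]
\end{proof}

\subsection{Graph manifolds with product pieces}

The following standard fact identifies the JSJ pieces of the manifolds we build; see for instance \cite[Chapter 1]{AFW}.

\begin{fact}\label{fact: jsj}
Let $\Sigma_1,\dots,\Sigma_n$ be compact, connected, oriented surfaces with nonempty boundary and $\chi(\Sigma_i)<0$. Suppose that a closed, connected, oriented manifold $M$ is obtained by gluing the boundary tori of the $\Sigma_i\times S^1$ in pairs, and that on no torus are the fibers from the two sides isotopic as unoriented curves. Then $M$ is irreducible, and the $\Sigma_i\times S^1$ are $\pi_1$-injective and are its JSJ pieces. In particular $M$ is a good graph manifold.
\end{fact}

\section{The Thurston norm of the graph manifold of a matrix}\label{sec: norm}

Throughout this section, $A=(A_{ij})$ is a symmetric $n\times n$ integer matrix and $g_1,\dots,g_n\ge0$ are integers. Our manifold is a plumbing with signed edges in the sense of \cite{plumbing}, but we use nothing from that theory.

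\begin{construction}\label{construction}
Fix an integer $m\ge2$ greater than every $|A_{ij}|$ and every $g_i$. Let $\Sigma_i$ be the oriented surface of genus $g_i$ with $2mn-2g_i$ boundary circles, so that
\[
-\chi(\Sigma_i)=N:=2mn-2>0\qquad\text{for every }i.
\]
Put $M_i=\Sigma_i\times S^1$, with fiber $f_i$. Parametrise the boundary circles by $S^1$, following the boundary orientation. Each boundary torus becomes $S^1\times S^1$, with homology basis $(c,f)$ given by the boundary circle and the fiber.

For $\varepsilon=\pm1$ and $k\in\Z$, a \emph{gluing of type $(\varepsilon,k)$} of two such tori, with bases $(c,f)$ and $(c',f')$, is the linear identification under which
\begin{equation}\label{eq: gluing}
c=\varepsilon f'+kf,\qquad c'=\varepsilon f.
\end{equation}
Its matrix is $\varepsilon\left(\begin{smallmatrix}k&1\\1&0\end{smallmatrix}\right)$, so it reverses orientation. Now glue
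\begin{itemize}
\item $M_i$ to $M_j$, for each $i<j$, by $m+A_{ij}$ gluings of type $(1,0)$ and $m-A_{ij}$ gluings of type $(-1,0)$;
\item each $M_i$ to itself by $m-g_i$ gluings, one of type $(1,2A_{ii}-2)$ and the others of type $(1,-2)$.
\end{itemize}
This uses $2m(n-1)+2(m-g_i)$ boundary tori of $M_i$, that is, all of them. The result $M$ is closed, connected and oriented. By Fact \ref{fact: jsj}, it is a good graph manifold with JSJ pieces $M_1,\dots,M_n$.
\end{construction}

Define $\psi=(\psi_1,\dots,\psi_n):H^1(M;\R)\to\R^n$ by $\psi_i(\alpha)=\alpha(f_i)$. Its image is found by the usual homology computation for a plumbing.

\begin{lemma}\label{lemma: image}
We have $\psi(H^1(M;\Z))=\ker A\cap\Z^n$. In particular, $\psi$ has image $\ker A$.
\end{lemma}

\begin{proof}
A class in $H^1(M_i;\Z)$ can take arbitrary values on $f_i$ and on the boundary circles of $\Sigma_i$, subject only to the latter values adding up to zero. By Mayer--Vietoris, classes on the pieces come from a class on $M$ exactly when they respect \eqref{eq: gluing} on every gluing torus.

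If the values on the fibers are to be $a=(a_1,\dots,a_n)\in\Z^n$, then \eqref{eq: gluing} simply prescribes the value on each boundary circle. The two circles in a self-gluing of $M_i$ of type $(1,k)$ receive $(k+2)a_i$ in total. So the values prescribed on $\partial\Sigma_i$ add up to
\[
2A_{ii}a_i+\sum_{j\ne i}\big((m+A_{ij})-(m-A_{ij})\big)a_j=2(Aa)_i .
\]
Hence $a$ is attained if and only if $Aa=0$.
\end{proof}

Next we give each class a representative that is affine along the fibers.

\begin{lemma}\label{lemma: map}
Let $\alpha\in H^1(M;\Z)$ and $a_i=\psi_i(\alpha)$. Then $\alpha$ is represented by a smooth map $F:M\to S^1$ which is linear on the gluing tori and has the form
\[
F(y,t)=h_i(y)+a_it\qquad\text{on }M_i=\Sigma_i\times S^1 .
\]
\end{lemma}

\begin{proof}
Collars of the $\partial\Sigma_i$ give each gluing torus $T$ a neighbourhood $T\times[-1,1]$. Every map $T\to S^1$ is homotopic to a linear one, and linearity means the same from both sides of $T$. So $\alpha$ has a smooth representative $G$ which on each $T\times[-1,1]$ is a linear function of the first factor.

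Put $F(y,t)=G(y,0)+a_it$ on $M_i$. Then $F=G$ near the gluing tori, so $F$ is well defined and smooth. On $M_i$, the map $G-F$ vanishes on $(\Sigma_i\times\{0\})\cup\partial M_i$. This set is connected and carries $\pi_1(M_i)$, so $G-F$ lifts to a real function on $M_i$ that vanishes on it. These lifts fit together to a real function on $M$, whence $F$ is homotopic to $G$.
\end{proof}

The next two propositions are special cases of known results (see \cite{EN} and \cite[Lemma 3.1 and Proposition 3.5]{cigna}). For our manifold they have short direct proofs.

\begin{proposition}\label{prop: norm}
For every $\alpha\in H^1(M;\R)$ we have $x(\alpha)=N\sum_{i=1}^n|\psi_i(\alpha)|$.
\end{proposition}

\begin{proof}
Both sides are seminorms, so we may take $\alpha$ integral. Put $a_i=\psi_i(\alpha)$. A surface $S$ transverse to the gluing tori is cut by them into surfaces $S_i\subset M_i$. Cutting along circles preserves $\chi$, so
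\begin{equation}\label{eq: additive}
\chi_-(S)=\sum_i\chi_-(S_i)\qquad\text{if no $S_i$ has a disc component.}
\end{equation}

For the upper bound, let $S=F^{-1}(s)$, where $F$ is as in Lemma \ref{lemma: map} and $s\neq0$ is a regular value. On each gluing torus $F$ is zero or a submersion, so $S$ is transverse to the tori. If $a_i\ne0$, then $S_i$ is an $|a_i|$-sheeted cover of $\Sigma_i$. If $a_i=0$, then $S_i=h_i^{-1}(s)\times S^1$ consists of annuli and tori. By \eqref{eq: additive}, $\chi_-(S)=N\sum_i|a_i|$.

For the lower bound, among the transverse representatives $S$ of $\alpha$ with $\chi_-(S)=x(\alpha)$ take one meeting the tori in the fewest circles. No such circle bounds a disc in a torus: surgery along an innermost disc would remove a circle, preserve the class and not increase $\chi_-$. The boundary tori of $M_i$ are $\pi_1$-injective, so no $S_i$ has a disc component. Now \eqref{eq: additive} and Lemma \ref{lemma: product} give $x(\alpha)\ge N\sum_i|a_i|$.
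\end{proof}

\begin{proposition}\label{prop: fibering}
If no $\psi_i$ is identically zero, then every top-dimensional Thurston cone of $M$ is fibered. Otherwise $M$ has no fibered class.
\end{proposition}

\begin{proof}
Suppose that no $\psi_i$ is identically zero, and let $\alpha$ be an integral class in a top-dimensional cone. Near $\alpha$ the sum of the convex functions $|\psi_i|$ is linear, so each of them is affine there. This forces $a_i=\psi_i(\alpha)\ne0$ for all $i$. The map $F$ of Lemma \ref{lemma: map} has $\partial F/\partial t=a_i$ on $M_i$. It is therefore a submersion and, as $M$ is closed, a bundle map.

Suppose instead that $\psi_i\equiv0$. The kernel of every homomorphism $\pi_1(M)\to\Z$ then contains $[\pi_1\Sigma_i,\pi_1\Sigma_i]\times\langle f_i\rangle$, so it is nonabelian and contains $\Z^2$. For a fibered class this kernel would be the fundamental group of a closed orientable surface, and no such group has both properties.
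\end{proof}

\section{Realisation of the norms}\label{sec: realisation}

It remains to choose the matrix.

\begin{theorem}\label{thm: main}
Suppose that $\beta_1,\dots,\beta_n\in\Q^d$ define a norm $\|v\|=\sum_{i=1}^n|\langle\beta_i,v\rangle|$ on $\R^d$, and fix integers $g_1,\dots,g_n\ge0$. Then $\|\cdot\|$ is realised by closed, connected, oriented, good graph manifolds of both of the following kinds.
\begin{itemize}
\item[\textup{(a)}] Every top-dimensional Thurston cone is fibered. There are $n$ JSJ pieces, with base genera $g_1,\dots,g_n$.
\item[\textup{(b)}] No Thurston cone is fibered. The JSJ pieces have base genera $g_1,\dots,g_n$, except that there is one more piece, of any prescribed genus, if the $\beta_i$ are nonzero and pairwise non-proportional.
\end{itemize}
\end{theorem}

\begin{proof}
Let $P$ be the matrix with rows $\beta_1,\dots,\beta_n$, so that $\|v\|=\|Pv\|_1$. As $\|\cdot\|$ is a norm, $P$ is injective. The orthogonal projection $I-P(P^tP)^{-1}P^t$ is symmetric and rational, with kernel $P\R^d$. Let $A$ be this matrix with its denominators cleared, and let $M$ be given by Construction \ref{construction}.

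By Lemma \ref{lemma: image}, there are rational classes $\alpha_1,\dots,\alpha_d$ such that $N\psi(\alpha_j)$ is the $j$-th column of $P$, and a rational basis $\alpha_{d+1},\dots,\alpha_q$ of $\ker\psi$ completes them to a basis of $H^1(M;\R)$. By Proposition \ref{prop: norm},
\[
x(v_1\alpha_1+\dots+v_q\alpha_q)=\|P(v_1,\dots,v_d)\|_1=\|(v_1,\dots,v_d)\| .
\]
So $M$ realises $\|\cdot\|$. Moreover $\psi_i\equiv0$ if and only if $\beta_i=0$. By Proposition \ref{prop: fibering}, $M$ is of kind (a) if no $\beta_i$ is zero, and of kind (b) otherwise.

We can reach either case by changing the list of vectors beforehand, without changing the norm. For (a), as long as some $\beta_i$ is zero, choose $\beta_j\ne0$ and replace both by $\beta_j/2$. For (b), suppose that no $\beta_i$ is zero. If $\beta_i=\lambda\beta_j$ with $i\neq j$, replace these two vectors by $0$ and $(1+|\lambda|)\beta_j$. If there is no such pair, append $\beta_{n+1}=0$, with any genus $g_{n+1}$.
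\end{proof}

\begin{corollary}\label{cor: integral}
If $\beta_1,\dots,\beta_n$ generate the group $\Z^d$, then for some integer $N>0$ the norm $N\sum_i|\langle\beta_i,\cdot\rangle|$ is realised by a closed, connected, oriented, good graph manifold $M$ with respect to a basis of $H_2(M;\Z)$.
\end{corollary}

\begin{proof}
Take $P$, $A$, $M$ and $N$ as above. By hypothesis, $Pv\in\Z^n$ if and only if $v\in\Z^d$. So the columns of $P$ are a basis of $\ker A\cap\Z^n=\psi(H^1(M;\Z))$. Lift them to integral classes and add a basis of $\ker\psi\cap H^1(M;\Z)$. This is a basis of $H^1(M;\Z)$, and it has the required property by Proposition \ref{prop: norm}.
\end{proof}

We close with two remarks comparing the above with \cite{cigna}. Neither is used in the proofs.

\begin{remark}\label{rem: extra}
The additional piece in Theorem \ref{thm: main}(b) is necessary. If the $\beta_i$ are nonzero and pairwise non-proportional, then $\|\cdot\|$ fails to be differentiable along $n$ distinct hyperplanes. Suppose that it is realised by a good graph manifold with $n$ pieces, whose base orbifolds have Euler characteristics $\chi_i$. The Thurston norm of this manifold is $\sum_i\max(0,-\chi_i)\,|\psi_i|$ by \cite[Lemma 2.8 and Proposition 2.14]{cigna}, so none of the $n$ terms vanishes identically. Hence all $\chi_i$ are negative, and some integral class is nonzero on every fiber. Such a class is fibered, by the proof of \cite[Proposition 3.5]{cigna}.
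\end{remark}

\begin{remark}\label{rem: weights}
In the proof of \cite[Theorem 4.1]{cigna}, the weights $-\chi_i$ are removed after the manifold has been built, by dividing the $i$-th coordinate of each basis vector of $\ker A$ by $-\chi_i$. This operation need not preserve $\ker A$. For the norm $|v_1|+|v_2|+|v_1+v_2|$ the kernel is the plane $a_3=a_1+a_2$, which is preserved only when $\chi_1=\chi_2=\chi_3$. In Construction \ref{construction} the Euler characteristics are equal from the start.
\end{remark}

\end{document}
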